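\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{On the largest equilibrium fluctuations of cosmological constant allowed by causality.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reconsider the estimate $\langle\Lambda^2\rangle=\Lambda_0T/V$ for the thermal fluctuations of the cosmological constant, where $\Lambda_0$ is the Planck energy density. We prove that in any equilibrium state of a causal Lorentz-invariant theory the pressure, averaged over a volume $V$ and a time $\tau$, has variance at most $(T+1/\tau)(\sqrt h+a/\tau)^2/V$. Here $h$ is the enthalpy density, and $a$ is at most of the order of the Planck energy if the static susceptibilities are at most Planckian. The inequality covers both thermal and quantum fluctuations, and examples show that it is optimal up to a factor of two. At the Hubble scale it lowers the amplitude by about 60 orders of magnitude. Equilibrium fluctuations of a local vacuum therefore neither supply the dark energy nor require a Universe larger than the horizon.
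\end{abstract}
\maketitle

It has been proposed that the dark energy is a fluctuation of a cosmological constant whose mean value is zero \cite{Padmanabhan,Ahmed}. Volovik \cite{Volovik} examined this proposal by treating the vacuum as a quantum liquid with $\Lambda=-P_{\rm vac}$. In units $\hbar=c=k_B=1$ he obtained
\begin{equation}
\langle\Lambda^2\rangle_{\rm Thermal}=\frac{\Lambda_0T}{V}~,\qquad
\langle\Lambda^2\rangle_{\rm Quantum}=\frac{\Lambda_0}{V^{4/3}}~,\qquad
\Lambda_0\sim E_{\rm Pl}^4~,
\label{Old}
\end{equation}
and concluded that the volume of the Universe exceeds $10^{28}$ Hubble volumes. Later $\Lambda_0$ was identified with the inverse compressibility of the vacuum in $q$-theory \cite{KV,Reviews}. More recently the thermal formula has been applied to the de Sitter state, with $T=H/\pi$, where it gives fluctuations in a Hubble volume as large as the vacuum energy itself \cite{VolovikdS}.

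Eq.~(\ref{Old}) does not say how long a fluctuation lasts, although only a persistent fluctuation can act as a cosmological constant. Here we find the largest variance that can survive averaging over a given time. The result is Eq.~(\ref{Main}). It keeps the structure of Eq.~(\ref{Old}), but replaces $\Lambda_0$ by a modulus which falls from the Planck value to the enthalpy density as the time increases. It holds for every volume, time and temperature, and assumes neither hydrodynamics nor weak coupling.

Two limits of this problem are understood. In a fluid, the long-time modulus is the adiabatic one, $hc_s^2$, where $c_s$ is the speed of sound \cite{StatPhys}. In the Lorentz-invariant ground state, the K\"all\'en--Lehmann representation places the stress fluctuations of heavy fields at high frequencies \cite{Afshordi}. Neither argument controls a medium with unknown Planck-scale constituents at finite temperature and finite time. For this we use the light cone, which is known to constrain ballistic transport \cite{Lattice}, dispersion relations \cite{Dispersion} and spectral densities \cite{Leontovich,Creminelli}. In particular, we use the observation that a causal response at fixed time is an entire function of the wave vector \cite{Hui}. To our knowledge, the resulting sharp finite-time bound is new.

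Let us state the assumptions. As in Ref.~\cite{Volovik}, we consider an equilibrium state and do not follow the expansion. Spacetime is flat and infinite. We denote the total stress tensor of vacuum and matter by $\Theta^{\mu\nu}$, and write $\epsilon=\Theta^{00}$, $g_i=\Theta^{0i}$, $P=\Theta^{ii}/3$ and $h=\langle\epsilon+P\rangle$.

(i) $\Theta^{\mu\nu}$ is Hermitian, symmetric and conserved. It is coarse-grained over a microscopic length $\ell$, so that its two-point functions are smooth.

(ii) The state is homogeneous and isotropic, and obeys the Kubo--Martin--Schwinger (KMS) condition at temperature $T>0$. Chemical potentials are allowed. The state is a pure phase, i.e.\ connected correlators vanish at infinite spatial separation.

(iii) Components of $\Theta^{\mu\nu}$ at the points $(t,{\bf r})$ and $(0,{\bf 0})$ commute if $r>|t|+\ell$.

(iv) The dynamics is Lorentz invariant. We need only one consequence of this: with ${\bf r}=(x,y,z)$,
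\begin{equation}
\int d^3r\,x\,C_x(t,{\bf r})=h~,\qquad
C_j(t,{\bf r})=-i\langle[\epsilon(t,{\bf r}),g_j(0,{\bf 0})]\rangle~.
\label{Boost}
\end{equation}
Indeed, $\int d^3r\,(x\epsilon-tg_x)$ generates a boost, under which $g_x$ changes by $\Theta^{00}+\Theta^{xx}$ times the velocity. The translation term drops out in a homogeneous state.

A local relativistic field theory satisfies (i), (iii) and (iv) once its stress tensor is smeared with a smooth, isotropic, nonnegative, normalized function supported in $|t|+r\le\ell/2$. Condition (iii) also allows a true violation of locality on the scale $\ell$. Microscopic Lorentz invariance is assumed in Ref.~\cite{Volovik} as well.

Next we specify the fluctuating quantity. We first take $\delta\Lambda=-\delta P_L$, where $\delta A=A-\langle A\rangle$ and $\delta P_L=\nabla^{-2}\partial_i\partial_j\delta\Theta^{ij}$ is the longitudinal pressure. For an isotropic stress, such as that of a $\Lambda$ term, $\delta P_L=\delta P$. This is also the component which drives the expansion. In the Newtonian gauge the local scale factor is $1-\Psi$, with $\nabla^2\Psi=4\pi G\,\delta\epsilon$, and the conservation laws give $\ddot\Psi=4\pi G\,\delta P_L$. Thus the change of the local expansion rate is $4\pi G\int dt\,\delta\Lambda$. The ordinary pressure $P$ is treated separately below. We average over space and time:
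\begin{equation}
\bar\Lambda=\int dt\,d^3r\,j(t)f({\bf r})\,\delta\Lambda(t,{\bf r})~,\qquad
\int d^3r\,f=1~,\qquad \int d^3r\,f^2=\frac1V~.
\label{Average}
\end{equation}
The real function $f$ is arbitrary; it may be uniform in a region of volume $V$ and of any shape. The function $j$ is the convolution of two normalized rectangular pulses, of durations $\tau$ and $\tau_0\le\tau$. It describes an average over the time $\tau$, switched on and off during the time $\tau_0$. Its squared Fourier transform is $S(\omega\tau)S(\omega\tau_0)$, where $S(p)=\sin^2(p/2)/(p/2)^2$.

The fluctuations are described by the Kubo functions \cite{Kubo}
\begin{equation}
K_{AB}(t,{\bf r})=\int_0^{1/T}d\lambda\,\langle\delta A(t-i\lambda,{\bf r})\,\delta B(0,{\bf 0})\rangle~.
\end{equation}
They form a positive definite matrix, and their spatial Fourier transforms at $t=0$ are the static susceptibilities. The KMS condition gives $\partial_tK_{AB}=-i\langle[A(t,{\bf r}),B(0,{\bf 0})]\rangle$. It also gives the fluctuation-dissipation theorem: the spectral measure of the symmetrized correlator is that of $K$ multiplied by $(\omega/2)\coth(\omega/2T)$. By (ii) there is no spectral weight concentrated at ${\bf k}=0$, so longitudinal projections are well defined.

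Energy conservation gives $C_j=-\partial_iK_{g_ig_j}$. By isotropy $C_j$ is a radial vector field, and by (iii) it has bounded support at each $t$. Taking the spatial Fourier transform, we find that the Kubo function of the longitudinal momentum density is
\begin{equation}
F(t,k)=\int d^3r\,\frac{\sin kx}{k}\,C_x(t,{\bf r})=\int e^{-i\omega t}\,d\mu_k(\omega)~.
\label{F}
\end{equation}
The measure $\mu_k$ is nonnegative for almost all real $k$ by positivity of $K$, and for all real $k$ by continuity of $F$. The first form in Eq.~(\ref{F}) shows that $F(t,k)$ is an even entire function of $k$, real and bounded on the real axis, and of exponential type at most $|t|+\ell$. By Eq.~(\ref{Boost}),
\begin{equation}
F(t,0)=h\qquad\mbox{for all }t~.
\label{SumRule}
\end{equation}
Finally, momentum conservation expresses the spectral measure of $P_L$ through $\mu_k$:
\begin{equation}
d\nu_k(\omega)=\frac{\omega^2}{k^2}\,d\mu_k(\omega)~.
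\label{Nu}
\end{equation}

The microscopic physics will enter through one number,
\begin{equation}
M^2=\sup_{k>0}\frac{F(0,k)-h}{k^2}~.
\label{M}
\end{equation}
It is nonnegative, since the ratio tends to zero at large $k$. It measures the Schwinger term in the equal-time commutator of $\epsilon$ with $g_j$. To compare with Eq.~(\ref{Old}), let $\Lambda_0$ be an upper bound for the static susceptibility, so that $0\le F(0,k)\le\Lambda_0$ for all real $k$. Bernstein's inequality states that an entire function of type at most $\sigma$, bounded by $B$ on the real axis, has a derivative bounded there by $\sigma B$ (Ref.~\cite{Boas}, Theorem 11.1.2). Applying it twice to $F(0,k)-\Lambda_0/2$ gives $|\partial_k^2F(0,k)|\le\ell^2\Lambda_0/2$. Since $F$ is even in $k$, it follows that
\begin{equation}
2M\le\ell\sqrt{\Lambda_0}~.
\label{MBound}
\end{equation}
For the natural values $\ell\sim1/E_{\rm Pl}$ and $\Lambda_0\sim E_{\rm Pl}^4$, this means $M\lesssim E_{\rm Pl}$.

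Let us now bound the part of $\nu_k$ which survives the time average. By Eq.~(\ref{Nu}) it is
\begin{equation}
D_\tau(k)=\int S(\omega\tau)\,d\nu_k=\frac{4\Phi(k)}{k^2\tau^2}~,\qquad
\Phi(k)=\int\sin^2\frac{\omega\tau}{2}\,d\mu_k=\frac{2F(0,k)-F(\tau,k)-F(-\tau,k)}{4}~.
\label{D}
\end{equation}
The function $\Phi$ is even and entire, of type at most $\sigma=\tau+\ell$. Eqs.~(\ref{SumRule}) and (\ref{M}) give $\Phi(0)=0$ and $0\le\Phi(k)\le h+M^2k^2$ for real $k$. We claim that these properties alone imply
\begin{equation}
\Phi(k)\le\left(\frac{\sigma\sqrt h}{2}+M\right)^2k^2~.
\label{Lemma}
\end{equation}
The proof follows the classical method for Bernstein inequalities with a majorant \cite{Levin}, and we give it in full. We may take $h>0$ and $M>0$, the other cases following as limits. Put
\begin{equation}
Y(k)=h+M^2k^2-2\Phi(k)~,\qquad Z(k)=(\sqrt h-iMk)^2e^{-i\sigma k}~.
\end{equation}
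On the real axis $|Y|\le|Z|$ and $Z=|Z|e^{-i\theta}$, where $\theta=\sigma k+2\arctan(Mk/\sqrt h)$ is increasing. By the Phragm\'en--Lindel\"of theorem, a function analytic and of type at most $\sigma$ in the closed upper half-plane, and bounded by 1 on the real axis, is bounded by $e^{\sigma\,{\rm Im}\,k}$ (Ref.~\cite{Boas}, Theorem 6.2.4). Applied to $Y/(\sqrt h-iMk)^2$, it shows that $|Y|\le|Z|$ throughout the upper half-plane. There we also have $|Z^\#|\le|Z|$, where $Z^\#=(\sqrt h+iMk)^2e^{i\sigma k}$. Hence, for any complex $\alpha$ with $|\alpha|>1$, the function
\begin{equation}
Q=\frac{\alpha^*Z^\#-Y}{\alpha Z-Y}
\end{equation}
is analytic and bounded in the closed upper half-plane. On the real axis $|Q|=1$, and so $|Q|\le1$ above it. By the Cauchy--Riemann equations $\arg Q$ is nondecreasing along the real axis, that is, $\arg(\alpha Z-Y)$ is nonincreasing. With $v=Y/|Z|$ and $\zeta=\alpha e^{-i\theta}$, this reads
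\begin{equation}
\theta'v\,{\rm Re}\,\zeta+v'\,{\rm Im}\,\zeta\le\theta'|\zeta|^2~.
\end{equation}
At a given $k$, $\zeta$ can be any number outside the unit circle. Therefore $v'^2\le\theta'^2(1-v^2)$. Since $v(0)=1$, we obtain $v\ge\cos\theta$ for $0\le k\le k_1$, where $\theta(k_1)=\pi$. In this interval
\begin{equation}
\Phi=|Z|\,\frac{1-v}{2}\le|Z|\sin^2\frac\theta2
=\left(\sqrt h\,\sin\frac{\sigma k}{2}+Mk\cos\frac{\sigma k}{2}\right)^2
\le\left(\frac{\sigma\sqrt h}{2}+M\right)^2k^2~.
\end{equation}
At $k=k_1$ the same chain bounds $|Z|$ itself. For $k>k_1$ we use $\Phi\le|Z|$ and the fact that $|Z|/k^2=h/k^2+M^2$ decreases. This proves Eq.~(\ref{Lemma}).

Substitution into Eq.~(\ref{D}) gives a bound which is uniform in the wave number:
\begin{equation}
D_\tau(k)\le\Lambda_\tau\equiv\left(\sqrt h+\frac a\tau\right)^2~,\qquad
a=2M+\ell\sqrt h\le\ell\left(\sqrt{\Lambda_0}+\sqrt h\right)~.
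\label{Modulus}
\end{equation}
The variance of the average (\ref{Average}) is exactly
\begin{equation}
\langle\bar\Lambda^2\rangle=\int\frac{d^3k}{(2\pi)^3}\,|f_{\bf k}|^2\int d\nu_k(\omega)\,
\frac\omega2\coth\frac{\omega}{2T}\;S(\omega\tau)S(\omega\tau_0)~.
\label{Variance}
\end{equation}
We have $(\omega/2)\coth(\omega/2T)\le T+|\omega|/2$, together with $S\le1$ and $|\omega|S(\omega\tau_0)/2\le1/\tau_0$. Eq.~(\ref{Modulus}) and Parseval's identity then give our main result. Under the assumptions (i)--(iv), for every $f$, $\tau$ and $\tau_0$,
\begin{equation}
\boxed{\;\langle\bar\Lambda^2\rangle\le\frac1V\left(T+\frac1{\tau_0}\right)\left(\sqrt h+\frac a\tau\right)^2\;}
\label{Main}
\end{equation}
For $\tau_0=\tau=V^{1/3}$, the two terms in the first bracket give the two expressions in Eq.~(\ref{Old}), with $\Lambda_0$ replaced by $\Lambda_\tau$. For a vacuum with $h=0$ one has $\Lambda_\tau\le\Lambda_0\ell^2/\tau^2$. Thus the Planck modulus is available only during a Planck time.

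The thermal fluctuations are small even if no time average is taken. To see this we use the identity
\begin{equation}
\frac{\gamma^2}{\gamma^2+\omega^2}=\frac{\gamma^3}{2}\int_0^\infty d\tau\,\tau^2e^{-\gamma\tau}S(\omega\tau)~.
\end{equation}
Since Eq.~(\ref{Modulus}) holds for all $\tau$, it gives, for every $\gamma>0$,
\begin{equation}
\int\frac{\gamma^2\,d\nu_k}{\gamma^2+\omega^2}\le h+a\gamma\sqrt h+\frac{a^2\gamma^2}{2}
\le\left(\sqrt h+\frac{a\gamma}{\sqrt2}\right)^2~.
\label{Lorentzian}
\end{equation}
The instantaneous variance is given by Eq.~(\ref{Variance}) without the factors $S$. Its thermal part is obtained by removing the zero-point term $|\omega|/2$, which leaves the Bose factor $|\omega|/(e^{|\omega|/T}-1)$. For $p>0$ we have $(e^p-1)/p\ge1+p/2+p^3/24\ge1+p^2/4$. So Eq.~(\ref{Lorentzian}) applies with $\gamma=2T$, and
\begin{equation}
\langle\Lambda^2\rangle_{\rm Thermal}\le\frac TV\left(\sqrt h+\sqrt2\,aT\right)^2~.
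\label{Instant}
\end{equation}
For $h\lesssim E_{\rm Pl}^2T^2$ and $a\lesssim E_{\rm Pl}$, this is below the thermal estimate in Eq.~(\ref{Old}) by a factor of at least $(T/E_{\rm Pl})^2$. A Planckian susceptibility is allowed, but almost all of it must reside in modes too fast to be thermally excited.

Let us check that Eq.~(\ref{Main}) cannot be essentially improved. Take two independent free scalar fields in a thermal state. The first is massless and has a background, $\phi=bt+\varphi$. This is a superfluid, whose stress tensor is stationary. The second field $\chi$ has mass $m$, and we add the conserved term $M_0(\partial^\mu\partial^\nu-\eta^{\mu\nu}\Box)\chi$ to its stress tensor. The parts linear in the fluctuating fields are
\begin{equation}
g_i=-b\,\partial_i\varphi-M_0\,\partial_i\dot\chi~,\qquad \delta P_L=b\,\dot\varphi+M_0\,\ddot\chi~.
\end{equation}
The quadratic parts are uncorrelated with these and do not depend on $b$ or $M_0$. They become negligible as $b$ or $M_0$ grows. A free mode of frequency $\omega$ has the Kubo function $\cos(\omega t)/\omega^2$. Hence, with $\omega_k^2=m^2+k^2$,
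\begin{equation}
F(t,k)=b^2\cos kt+M_0^2k^2\cos\omega_kt~,\qquad
D_\tau(k)=b^2S(k\tau)+\frac{4M_0^2}{\tau^2}\sin^2\frac{\omega_k\tau}{2}~.
\end{equation}
The smearing multiplies each term by a form factor, which is at most 1 and tends to 1 when $\omega_k\ell\ll1$. Choose $m=\pi/\tau$ with $\tau\gg\ell$, so that $h\to b^2$ and $M\to M_0$. For a region of size much larger than $\tau$, and for $\tau\gg\tau_0\gg1/T$, we get
\begin{equation}
\langle\bar\Lambda^2\rangle\to\frac TV\left(h+\frac{4M^2}{\tau^2}\right)~.
\end{equation}
This saturates Eq.~(\ref{Main}) when either term dominates, and is at least half of the bound for any ratio of the two. In the quantum limit $T\to0$, with $b=0$ and $\tau_0=\tau$, the same example gives $2/\pi$ times the bound.

So far we have used the longitudinal pressure, which is a nonlocal projection of the stress. The local pressure $P$ obeys a similar bound if its static correlations have short range, as they do in Ref.~\cite{Volovik}. Precisely, suppose that the equal-time Kubo functions of $\Theta^{ij}$ are absolutely integrable, and that
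\begin{equation}
N^2=\int d^3r\;r^2\sup_{|t|\le r/2}|K_{PP}(t,{\bf r})|<\infty~.
\label{N}
\end{equation}
By (iii), $K(t,{\bf r})=K(0,{\bf r})$ for $r>|t|+\ell$. Thus for $r>2\ell$ only the static correlator enters Eq.~(\ref{N}). In order of magnitude $N^2\sim\Lambda_0\xi^2$, where $\xi$ is the correlation length.

The spatial Fourier transforms of the stress correlators are now continuous in ${\bf k}$. Letting ${\bf k}\to0$ along each axis in turn, we find that $\Theta^{xx}$, $\Theta^{yy}$ and $\Theta^{zz}$ obey the bound (\ref{Modulus}) at ${\bf k}=0$. So does their mean $P$, by the triangle inequality. Let $\nu^P_k$ be the spectral measure of $P$, and define
\begin{equation}
u(k)=\int\frac{\gamma^2\,d\nu^P_k}{\gamma^2+\omega^2}
=\frac\gamma2\int dt\,d^3r\;e^{-\gamma|t|}e^{-ikx}K_{PP}(t,{\bf r})~.
\label{u}
\end{equation}
The argument which led to Eq.~(\ref{Lorentzian}) gives $u(0)\le h+a\gamma\sqrt h+a^2\gamma^2/2\le3h/2+a^2\gamma^2$.

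To reach nonzero $k$ we tilt the time average, as in the relations of Refs.~\cite{Leontovich,Creminelli}. Let $\tilde u(k)$ be the last integral in Eq.~(\ref{u}) with $e^{-\gamma|t|}$ replaced by
\begin{equation}
U(t,x)=\frac{e^{-\gamma|t+x/2|}+e^{-\gamma|t-x/2|}}{2\cosh(\gamma x/2)}~.
\end{equation}
The difference $e^{-\gamma|t|}-U$ vanishes for $|t|\ge|x|/2$. Elsewhere it equals $\sinh[\gamma(|x|/2-|t|)]/\cosh(\gamma x/2)\ge0$. Its time integral, multiplied by $\gamma/2$, is $1-1/\cosh(\gamma x/2)\le\gamma^2x^2/8$. Using isotropy to replace $x^2$ by $r^2/3$, we obtain
\begin{equation}
|u(k)-\tilde u(k)|\le\frac{\gamma^2N^2}{24}~.
\label{Error}
\end{equation}
On the other hand, inserting the spectral representation of $K_{PP}$ gives
\begin{equation}
\tilde u(k)=\frac1{2\gamma}\sum_\pm\int_{-\infty}^\infty dq\int d\nu^P_{|q|}(\omega)\,
\frac{\gamma^2}{\gamma^2+\omega^2}\;\frac{1}{\cosh[\pi(q-k\pm\omega/2)/\gamma]}~.
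\end{equation}
All factors here are nonnegative, and $\cosh p\le e^{|p'|}\cosh(p-p')$ for real $p$ and $p'$. Therefore $\tilde u(k)\le e^{\pi k/\gamma}\tilde u(0)$ for $k\ge0$.

Now choose $\gamma^2=12/\tau^2+\pi^2k^2$. Then $e^{\pi k/\gamma}\le e$. Also $S(\omega\tau)\le\gamma^2/(\gamma^2+\omega^2)$, by the elementary inequality $1/\sin^2p\ge1/p^2+1/3$. Using Eq.~(\ref{Error}) twice, we find
\begin{equation}
\int S(\omega\tau)\,d\nu^P_k\le u(k)\le e\,u(0)+(e+1)\frac{\gamma^2N^2}{24}
\le5h+\left(3a^2+\frac{N^2}{6}\right)\gamma^2~.
\end{equation}
Let $\bar P$ be the average (\ref{Average}) of $\delta P$, and define the size $L$ of the region by $\int d^3r\,|\nabla f|^2=1/(VL^2)$. The steps which led to Eq.~(\ref{Main}) now give
\begin{equation}
\langle\bar P^2\rangle\le\frac1V\left(T+\frac1{\tau_0}\right)
\left[5h+\left(3a^2+\frac{N^2}{6}\right)\left(\frac{12}{\tau^2}+\frac{\pi^2}{L^2}\right)\right]~.
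\label{Local}
\end{equation}

We now insert the parameters of our Universe, in the same equilibrium approximation as in Ref.~\cite{Volovik}. We take $T=T_{\rm CMB}\approx2.3\times10^{-4}$~eV, $H\approx1.4\times10^{-33}$~eV, and the observed dark energy density $\Lambda_{\rm exp}\approx2.5\times10^{-11}$~eV$^4$. The enthalpy, including that of the vacuum, is fixed by observation: $h=-\dot H/4\pi G\approx1.2\times10^{-11}$~eV$^4$. For the microscopic scale we assume the natural value $a\sim E_{\rm Pl}\approx1.2\times10^{28}$~eV. For one Hubble volume and one Hubble time, Eq.~(\ref{Main}) gives
\begin{equation}
\sqrt{\langle\bar\Lambda^2\rangle}\lesssim E_{\rm Pl}H^{5/2}T^{1/2}\sim10^{-45}\Lambda_{\rm exp}~,
\label{Hubble}
\end{equation}
whereas Eq.~(\ref{Old}) gives about $5\times10^{15}\Lambda_{\rm exp}$. The instantaneous thermal amplitude (\ref{Instant}) is at most about $10^{-16}\Lambda_{\rm exp}$. For the local pressure, Eq.~(\ref{Local}) gives about $10^{-44}\Lambda_{\rm exp}$ if $\xi\sim\ell$, and about $10^{-13}\Lambda_{\rm exp}$ even if $\xi$ is as large as $1/T$. For $T\lesssim H$ the bound (\ref{Main}) is of order $E_{\rm Pl}H^3\sim10^{-60}\Lambda_{\rm exp}$. This replaces the value $E_{\rm Pl}^2H^2$ which Eq.~(\ref{Old}) gives for both the quantum and the de Sitter thermal fluctuations.

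The limit on the size of the Universe changes accordingly. At $T_{\rm CMB}$ the fluctuation which persists for a Hubble time is below $\Lambda_{\rm exp}$ as soon as
\begin{equation}
V>\frac{(T+H)\Lambda_{1/H}}{\Lambda_{\rm exp}^2}\sim(0.1~{\rm mm})^3\sim10^{-90}H^{-3}~,
\label{Volume}
\end{equation}
in place of $V>10^{28}H^{-3}$. There is thus no cosmological restriction on $V$. This conclusion is insensitive to the assumed microscopic scale: to raise the bound (\ref{Hubble}) to $\Lambda_{\rm exp}$ one would need $M\sim10^{45}E_{\rm Pl}$.

The inequalities have been proved in flat spacetime, so their use at the Hubble scale is only an estimate. However, it is not necessary to go to this scale. For a cell one light-year across, observed for one year, the expansion is negligible, and Eq.~(\ref{Local}) with $\xi\sim\ell$ already gives about $10^{-19}\Lambda_{\rm exp}$. An average over many such cells cannot have a larger amplitude, however the cells are correlated. This argument assumes local equilibrium. It does not cover fluctuations generated by the expansion, or the nonlinear gravitational effects of fast modes discussed in Ref.~\cite{Afshordi}. Nor do our assumptions cover the nonlocal causal-set mechanism of Ref.~\cite{Ahmed}, which has to be tested against observations directly \cite{Tests}.

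Assumption (ii) also leaves out a strictly uniform variable in a finite Universe, such as the flux of a four-form field. Such a variable does not restore Eq.~(\ref{Old}). Suppose that it contributes the energy $V\Lambda$, and that its allowed values do not depend on $V$. The Gibbs weight $e^{-V\Lambda/T}$ then gives
\begin{equation}
\langle(\delta\Lambda)^2\rangle=-T\,\frac{\partial\langle\Lambda\rangle}{\partial V}~.
\end{equation}
A variance $\Lambda_0T/V$ would force the mean value to change by $\Lambda_0\ln2$ whenever the volume is doubled. This contradicts the starting assumption $\langle\Lambda\rangle=0$.

Finally, one may ask why Eq.~(\ref{Old}) works for a quantum liquid and not for the vacuum. The bulk modulus of a liquid is $\rho c_s^2$, where $\rho$ is its inertial mass density. In a relativistic theory this density is the enthalpy, by Eq.~(\ref{SumRule}). For the liquid $h$ includes the rest mass of the atoms, and the limit $\tau\to\infty$ of Eq.~(\ref{Modulus}) says only that sound is slower than light. For a Lorentz-invariant vacuum, $\epsilon=-P$ and the inertial density vanishes, however large the bare energy may be. A persistent pressure difference would have to accelerate a medium without inertia, and the light cone forbids this.

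In conclusion, causality and Lorentz invariance determine, within a factor of two, how large the time-averaged equilibrium fluctuations of the cosmological constant can be. The Planck energy density in Eq.~(\ref{Old}) is replaced by $(\sqrt h+a/\tau)^2$, which on cosmological time scales is at most of the order of the critical density. Both the thermal and the quantum fluctuations of a local vacuum are then far too small to be the dark energy, and they give no evidence that the Universe extends beyond the horizon.

\end{document}
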